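\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Stable Matching with Arbitrary Peer-Dependent Preferences:\\ Existence and Sharp Bounds in Finite Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite many-to-one matching markets in which a student's ranking of colleges is an arbitrary function of the entire matching, including the identities of her classmates. Every such market has a matching that respects capacities and priorities exactly, and in which each student chooses optimally under a forecast that misplaces only $O(\sqrt{q\log n})$ students at each college. Here $q$ is the college's capacity and $n$ is the size of the market. The bound is sharp, even with one college and additive peer effects. In particular, forecast errors can be made a vanishing share of capacity in all markets if and only if capacities grow faster than $\log n$. The proof combines a fixed point in cutoffs with a new concentration inequality for random assignments.
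\end{abstract}

\section{Introduction}

\begin{verse}
{\small ``Nobody goes there anymore. It's too crowded.''}
\end{verse}
\begin{flushright}
{\small -- attributed to Yogi Berra}
\end{flushright}

Families care about who else attends a school (Abdulkadiro\u{g}lu et al., 2020; Allende, 2021), and with such preferences a stable matching need not exist. Leshno (2026) asks when this failure is economically serious and when it is an artifact of indivisibilities. He proves existence in a continuum economy under a diversity condition on preferences, and approximate existence in large random samples from that economy under further regularity conditions.

His answer rests on two restrictions. Peers matter only through a fixed list of summary statistics, and the set of colleges stays fixed as the market grows. The first restriction excludes friendship networks and pair-specific peer effects, and his paper closes by raising the question of preferences that depend on particular individuals. The second is a poor description of a district with hundreds of schools, each enrolling a small share of the students.

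This paper removes both restrictions. We take any finite market, with $n$ students and $J$ colleges, and let each student's ranking of colleges be any function of the whole matching. We assume no continuity, anonymity, substitutability or diversity, and the market need not be sampled from anything.

To measure the distance from stability without restricting preferences, we ask how wrong students' expectations must be. A matching is \emph{stable up to $k$} if each student's assignment is her best choice, among the colleges that would admit her, under a forecast of the matching that misplaces at most $k$ students at each college. Capacities and priorities hold exactly, and $k=0$ is ordinary stability.

Our main result, Theorem \ref{thm:main}, is that every market has a matching in which the forecast errors at a college of capacity $q$ are at most
\[
12\sqrt{q\ln\bigl(n(J+1)\bigr)}.
\]
Theorem \ref{thm:lower} gives a matching lower bound. For $J\le n$ and $n\ge q^{1+\delta}$, the worst-case error is of exact order $\min\{q,\sqrt{q\log n}\}$. This locates the boundary between the two kinds of nonexistence. When $q/\log n\to\infty$, nonexistence is a rounding error, whatever the preferences. When $q=O(\log n)$, there are markets in which every matching leaves some student wanting to move even if she is wrong about a constant fraction of the class.

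The result extends to colleges whose rankings of students also depend on the matching. Forecasts can also be made accurate for designated groups, such as each student's friends. With cardinal utilities that respond smoothly to enrollment, it gives $\varepsilon$-stable matchings in the usual sense with $\varepsilon=O(\sqrt{\log n/q})$, and this rate is also sharp. In random-utility models with network effects and short preference lists, all but a vanishing fraction of students choose exactly optimally.

The proof first finds cutoffs and a lottery over matchings such that students' choices, given forecasts drawn from the lottery, reproduce its assignment probabilities. It then draws a matching from the lottery. The difficulty is that exact capacities rule out independent draws: moving one student can require moving a chain of others through every college. Our main technical result, Proposition \ref{prop:lottery}, shows that the maximum-entropy lottery is nevertheless concentrated. For \emph{any} set of matchings that is not too unlikely, a typical draw is close to one member of the set at all colleges simultaneously.

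\subsubsection*{Related literature}

Exact existence with peer effects or externalities has been obtained by restricting preferences (Dutta and Mass\'o, 1997; Pycia, 2012; Fisher and Hafalir, 2016; Pycia and Yenmez, 2023). Echenique and Yenmez (2007) find core matchings when they exist. Bodine-Baron et al.\ (2011) study network peer effects under exchange stability. Sasaki and Toda (1996) allow general externalities and obtain existence when a deviating agent fears the worst among all possible matchings; see also Hafalir (2008) and Nicol\`o, Salmaso and Saulle (2026). Our solution concept also gives agents beliefs, but confines them to a small neighborhood of the true matching.

Continuum models accommodate complementarities and externalities that operate through distributions of types (Che, Kim and Kojima, 2019; Greinecker and Kah, 2021; Carmona and Laohakunakorn, 2023, 2024; Leshno, 2026). The use of market-clearing cutoffs comes from Azevedo and Leshno (2016), and pairing them with a rational-expectations condition comes from Leshno (2026). For couples, Nguyen and Vohra (2018) restore stability in finite markets by adjusting capacities slightly. We know of no earlier guarantee for finite markets that combines unrestricted peer preferences, exact capacities and nearly correct beliefs.

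The closest results without capacities concern large games. Kalai (2004) and Azrieli and Shmaya (2013) obtain approximate pure equilibria by sampling independently from a mixed equilibrium. We follow that outline, and our lower bound adapts the zero-sum construction of Azrieli and Shmaya. Their conclusion does not carry over to matching markets: Appendix \ref{app:example} gives a market in which every student has influence $O(1/n)$ on others and no matching is approximately stable.

Lotteries that respect capacities and concentrate \emph{linear} statistics are provided by Gandhi et al.\ (2006) and Akbarpour and Nikzad (2020). Asadpour and Saberi (2010) round fractional matchings by maximizing entropy. For the enrollment of a \emph{single} college, nonlinear concentration follows from the theory of strongly Rayleigh measures (Borcea, Br\"and\'en and Liggett, 2009; Pemantle and Peres, 2014). We borrow a standard fact from that theory, as well as the device, familiar from dimer models, of overlaying two independent matchings. To our knowledge, the joint inequality for all colleges and its proof by repeated overlays are new.

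\subsubsection*{Organization of the Paper}

Section \ref{sec:model} sets up the model. Section \ref{sec:cutoffs} states the concentration inequality and the fixed-point lemma. Section \ref{sec:existence} contains the existence theorem, the lower bound and the extension to two-sided externalities. Sections \ref{sec:approx} and \ref{sec:empirical} treat cardinal utilities and empirical specifications, and Section \ref{sec:conclusion} concludes. Appendix \ref{app:example} has a further example, and Appendix \ref{app:proofs} has the proofs.

\section{Matching with Arbitrary Peer-Dependent Preferences}\label{sec:model}

There is a set $I$ of $n\ge1$ students and a set $\C$ of $J\ge 1$ colleges. College $c$ has a positive integer capacity $q_c$. We write $\phi$ for being unmatched and $\C^+=\C\cup\{\phi\}$. A \emph{matching} is a map $\mu:I\to\C^+$ with $|\mu(c)|\le q_c$ for all $c\in\C$, where $\mu(c)$ is the set of students assigned to $c$. Let $\M$ be the set of matchings.

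College $c$ gives the students distinct priorities $r^i_c\in\{1,\dots,n\}$, with higher numbers preferred. For each $\nu\in\M$, student $i$ has a strict ranking $\succ^{i|\nu}$ of $\C^+$. It describes how she ranks her options when she expects the matching $\nu$. The map $\nu\mapsto\;\succ^{i|\nu}$ is unrestricted. In particular, it may take into account whom she would displace by moving. An \emph{economy} consists of these students, colleges, capacities, priorities and rankings.

The cutoff $P_c(\mu)$ is the lowest priority in $\mu(c)$ if $c$ is full, and $0$ otherwise. The \emph{budget set} of student $i$ is
\[
B^i(\mu)=\{\phi\}\cup\{c\in\C : r^i_c\ge P_c(\mu)\}.
\]
A matching $\mu$ is \emph{stable} if $\mu(i)$ is the $\succ^{i|\mu}$-best element of $B^i(\mu)$ for every $i$. This is equivalent to individual rationality and the absence of blocking pairs.

\begin{example}\label{ex:pursuit}
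There is one college, with capacity $q\ge2$. Students 1 and 2 have the two highest priorities. Student 1 wants to attend if and only if student 2 attends. Student 2 wants to attend if and only if student 1 does not. No matching is stable, however large the college is.
\end{example}

The instability in this example disappears if a student is mistaken about one classmate. The next definition measures how large such mistakes must be. We write $\oplus$ for symmetric difference.

\begin{defn}\label{def:upto}
Let $k=(k_c)_{c\in\C}$. A matching $\mu$ is \emph{stable up to $k$} if every student $i$ has a \emph{forecast} $\nu^i\in\M$ such that
\begin{enumerate}
\item[(i)] $|\mu(c)\oplus\nu^i(c)|\le k_c$ for every college $c$, and
\item[(ii)] $\mu(i)$ is the $\succ^{i|\nu^i}$-best element of $B^i(\mu)$.
\end{enumerate}
\end{defn}

Budget sets are those of the actual matching, each forecast is itself feasible, and one forecast must justify the student's choice against all her alternatives. Thus no block survives a small amount of doubt about who is enrolled. The value $k_c=2q_c$ is trivially attainable, by running deferred acceptance with the rankings at any fixed $\nu$. The question is whether $k_c$ can be much smaller than $q_c$.

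Forecasts must be allowed to differ across students. Suppose, as in Example 1 of Leshno (2026), that $q$ identical students each want to attend a college of capacity $q$ if and only if fewer than $q/2$ attend. Under a common forecast they all make the same choice, and the forecast is off by at least $q/2$.

\section{Cutoffs and Lotteries over Matchings}\label{sec:cutoffs}

Let $X$ be the set of \emph{fractional matchings}: vectors $x\in\mathbb{R}_+^{I\times\C^+}$ with $\sum_{c\in\C^+}x_{ic}=1$ for each student and $\sum_i x_{ic}\le q_c$ for each college. For a nonempty group $G\subset I$ and a college $c$, write $\tau=(G,c)$ and define
\[
d_\tau(\mu,\nu)=\bigl|G\cap(\mu(c)\oplus\nu(c))\bigr|,\qquad b_\tau=\min\{|G|,2q_c\}.
\]
So $d_\tau$ counts the members of $G$ about whose enrollment at $c$ the two matchings disagree, and $d_\tau\le b_\tau$. The case $G=I$ is the one needed for Definition \ref{def:upto}.

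\begin{prop}\label{prop:lottery}
There is a continuous map $x\mapsto\pi_x$ from $X$ to lotteries over $\M$ with the following properties.
\begin{enumerate}
\item[(i)] Under $\pi_x$, student $i$ is assigned to $c\in\C^+$ with probability $x_{ic}$.
\item[(ii)] Let $\mathcal{T}$ be a set of group--college pairs, with thresholds $k_\tau>0$. Let $A,A'\subset\M$, and suppose that for all $\mu\in A$ and $\nu\in A'$ there is $\tau\in\mathcal{T}$ with $d_\tau(\mu,\nu)>k_\tau$. Then
\[
\pi_x(A)\,\pi_x(A')\le\sum_{\tau\in\mathcal{T}}\exp\Bigl(-\frac{k_\tau^2}{16\,b_\tau}\Bigr).
\]
\end{enumerate}
\end{prop}

Part (ii) is not a union bound over statements about single colleges. The sets $A$ and $A'$ are arbitrary, and the college at which $\mu$ and $\nu$ differ may depend on both matchings.

The idea of the proof is as follows. Draw two independent matchings and record, for each student, only the unordered pair of her two assignments. Given this overlay, each draw is uniform over the matchings consistent with it. Draw two matchings from this uniform lottery, overlay them, and repeat. On average, each round halves the number of students whose enrollment at a given college is still undecided, at the cost of taking a square root of the probability being bounded. Once fewer than $k_\tau$ students are undecided for every $\tau$, the lottery cannot give positive probability to both $A$ and $A'$. Balancing the halvings against the square roots gives the exponent $k_\tau^2/b_\tau$.

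The second ingredient is a version of the market-clearing and rational-expectations conditions for lotteries. We state it for general admission scores $R^i_c$. With fixed priorities one can take $R^i_c=2r^i_c$.

\begin{lem}\label{lem:fixed}
Let $R^i_c:X\to[1,2n]$ be continuous for each $i\in I$ and $c\in\C$. There are $x\in X$ and cutoffs $P\in[0,2n]^\C$ such that, with
\[
S^i=\{\phi\}\cup\{c\in\C: R^i_c(x)\ge P_c+1\},\qquad
A^i_c=\{\nu\in\M: c\text{ is }\succ^{i|\nu}\text{-best in }S^i\cup\{c\}\},
\]
the following hold.
\begin{enumerate}
\item[(i)] \emph{Market clearing:} for each $c\in\C$, we have $\sum_i x_{ic}=q_c$ if $P_c>0$, and $x_{ic}>0$ only if $R^i_c(x)>P_c$.
\item[(ii)] \emph{Rational expectations:} $x_{ic}\le\pi_x(A^i_c)$ for all $i\in I$ and $c\in\C^+$.
\end{enumerate}
\end{lem}

The set $S^i$ contains the options that student $i$ can count on, and $A^i_c$ contains the forecasts that justify choosing $c$ over them. Condition (ii) says that she is assigned to $c$ no more often than the lottery produces such a forecast. Preferences need not be continuous, because expected demand is linear in the lottery.

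\section{Existence and Sharp Bounds}\label{sec:existence}

\begin{thm}\label{thm:main}
Every economy has a matching that is stable up to
\[
k_c=12\sqrt{q_c\ln\bigl(n(J+1)\bigr)}\,.
\]
\end{thm}

The matching is a draw from the lottery of Lemma \ref{lem:fixed}. If student $i$ is likely to be assigned to $c$, then $A^i_c$ is a likely set, and by Proposition \ref{prop:lottery} the draw is almost certainly close to one of its members. That member is her forecast.

The next theorem shows that both the square root and the logarithm are needed, already in a very simple class of economies. When students have utilities $u^i(c;\nu)$, the ranking $\succ^{i|\nu}$ is the one they induce, with ties broken arbitrarily. The \emph{gain} of student $i$ at $\mu$ is
\[
\max_{c\in B^i(\mu)}u^i(c;\mu)-u^i(\mu(i);\mu).
\]

\begin{thm}\label{thm:lower}
Let $q\ge2$, $n\ge55q$ and $\kappa=\sqrt{q\min\{q,\ln(n/q)\}}$. There is an economy with $n$ students, one college $c$ of capacity $q$, and utilities
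\[
u^i(\phi;\nu)=0,\qquad u^i(c;\nu)=g^i+\frac1q\sum_{j\in\nu(c)\setminus\{i\}}w_{ij},\qquad |w_{ij}|\le2,
\]
in which every matching leaves some student a gain greater than $\kappa/(50q)$. No matching of this economy is stable up to $\kappa/100$.
\end{thm}

In the construction, half of the seats are reserved for high-priority students who may or may not take them. The pool of other applicants is varied enough that, whichever subset of the first group attends, many applicants find that subset unusually attractive. These applicants fill the college, and their presence makes some member of the first group want to reverse her decision.

Let $k^*(n,q)$ be the least $k$ such that every economy with $n$ students and at most $n$ colleges, all of capacity $q\ge2$, has a matching that is stable up to $k$. Theorems \ref{thm:main} and \ref{thm:lower}, with the trivial bound $2q$, give for any fixed $\delta>0$
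\[
k^*(n,q)=\Theta\Bigl(\min\bigl\{q,\sqrt{q\log n}\bigr\}\Bigr)\qquad\text{when } n\ge\max\{55q,\,q^{1+\delta}\}.
\]
Moreover, along any sequence with $n\to\infty$,
\[
k^*(n,q)/q\to0\quad\text{if and only if}\quad q/\log n\to\infty.
\]
Sufficiency follows from Theorem \ref{thm:main}. For necessity, if $q\le K\ln n$ along a subsequence, then eventually $\ln(n/q)\ge q/(2K)$, so $\kappa$ is at least a constant multiple of $q$.

\subsection{Groups, and externalities on both sides}

A student may follow some people more closely than others, and a college's view of an applicant may depend on who else enrolls. The same argument handles both.

Let $\G$ be any nonempty family of nonempty groups of students, and let
\[
\Lambda=\ln\bigl(n(J+1)|\G|\bigr).
\]
Call two matchings \emph{$\G$-close} if $d_\tau(\mu,\nu)\le8\sqrt{b_\tau\Lambda}$ for every $\tau\in\G\times\C$. Allow priorities to depend on the matching, so that for each $c$ and $\nu$ the map $i\mapsto r^i_c(\nu)$ is an arbitrary bijection from $I$ to $\{1,\dots,n\}$.

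\begin{thm}\label{thm:general}
For any preferences, any matching-dependent priorities and any $\G$, there is a matching $\mu$ such that every student $i$ has a forecast $\nu^i$, $\G$-close to $\mu$, with the following properties.
\begin{enumerate}
\item[(i)] She does not rank $\phi$ above $\mu(i)$ at $\nu^i$.
\item[(ii)] Every college $c$ that she ranks above $\mu(i)$ at $\nu^i$ is full. For each $j\in\mu(c)$, there is a matching $\nu$, $\G$-close to $\mu$, with $r^j_c(\nu)>r^i_c(\nu)$.
\end{enumerate}
\end{thm}

With fixed priorities, (i) and (ii) say that $\mu(i)$ is the $\succ^{i|\nu^i}$-best element of $B^i(\mu)$. Theorem \ref{thm:main} is therefore the case $\G=\{I\}$, since $8\sqrt2<12$. In the rest of the main text, priorities are fixed.

\section{Approximate Stability with Cardinal Utilities}\label{sec:approx}

Following Leshno (2026), call a matching \emph{$\varepsilon$-stable} if no student's gain exceeds $\varepsilon$. Capacities must again hold exactly. Example \ref{ex:pursuit} shows that a bound on gains requires a bound on how much one peer can matter.

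\begin{defn}
Utilities are \emph{$\alpha$-smooth relative to $\G$} if for all $i\in I$, $c\in\C^+$ and $\mu,\nu\in\M$,
\[
|u^i(c;\mu)-u^i(c;\nu)|\le\alpha\max_{\tau\in\G\times\C}\frac{d_\tau(\mu,\nu)}{b_\tau}.
\]
\end{defn}

For $\G=\{I\}$ and $q_c\le n/2$, this says that replacing a fraction $t$ of every college's seats changes utility by at most $\alpha t$. Utility may be nonlinear, may depend on identities, and may depend on the enrollment of every college.

\begin{thm}\label{thm:cardinal}
Suppose utilities are $\alpha$-smooth relative to $\G$, and let $\underline b=\min_{\tau\in\G\times\C}b_\tau$. Then there is an $\varepsilon$-stable matching with $\varepsilon=16\alpha\sqrt{\Lambda/\underline b}$.
\end{thm}

\begin{proof}
Take $\mu$ and the forecasts from Theorem \ref{thm:general}. Student $i$ chooses optimally at $\nu^i$. Passing from $\nu^i$ to $\mu$ changes the utility of each of her options by at most $8\alpha\sqrt{\Lambda/\underline b}$.
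\end{proof}

The economy of Theorem \ref{thm:lower} is $4$-smooth relative to $\{I\}$. The rate $\sqrt{\log n/q}$ is therefore optimal when $q^{1+\delta}\le n\le e^q$.

Utilities that are globally Lipschitz in the matching statistics of Leshno (2026) are a special case. For them, Theorem \ref{thm:cardinal} gives approximate stability in every finite economy with large colleges, with no sampling and no condition on the derivative of demand. His theorem provides something that ours does not, namely a matching near a prescribed stable matching of the continuum economy.

\section{Empirical Specifications with Networks}\label{sec:empirical}

Peer effects are often modeled as operating through a network (Bramoull\'e, Djebbari and Fortin, 2009). Suppose that student $i$ has a set of friends $F^i\subset I\setminus\{i\}$ and a list of at most $\ell$ colleges. She receives $0$ if unmatched and $-1$ at an unlisted college. At a listed college she receives
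\[
u^i(c;\nu)=g^i_c+\frac1{q_c}\sum_{j\in\nu(c)\setminus\{i\}}w^c_{ij}+\beta^i\,\frac{|F^i\cap\nu(c)|}{|F^i|}+\xi^i_c .
\]
The term $g^i_c$ is intrinsic value and $\xi^i_c$ is a taste shock. The weights $w^c_{ij}$ can represent any number of peer characteristics, as well as effects specific to a pair. They need not be symmetric or of one sign, and friendship need not be mutual.

\begin{thm}\label{thm:empirical}
Suppose $|w^c_{ij}|\le\beta$, $|\beta^i|\le\beta$, $|F^i|\ge f\ge1$ and $q_c\ge q$ throughout, where $\beta>0$. Let
\[
\varepsilon=48\beta\sqrt{\frac{\ln\bigl(n(n+1)(J+1)\bigr)}{\min\{f,2q\}}}\,.
\]
For every realization of the shocks there is an $\varepsilon$-stable matching.

Suppose also that the shocks are independent with densities bounded by $\rho$, and that $p=\ell(\ell+1)\rho\varepsilon<1$. Then with probability at least $1-2^{-n}$, the matching can be chosen so that at most a fraction $\ln(4(\ell+1))/\ln(1/p)$ of the students have a positive gain.
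\end{thm}

Fix $\beta$, $\ell$ and $\rho$, and let $J\le n$. If capacities and friend sets grow faster than $\log n$, then both the largest gain and the share of students who gain at all tend to zero, whatever the network.

\section{Conclusion}\label{sec:conclusion}

Approximate stability with peer-dependent preferences does not require anonymity, a fixed number of colleges, or a limiting population. In the worst case it requires exactly that colleges be large relative to the logarithm of the size of the market.

The results have limits. The constants are not optimized, and the bounds are vacuous for small capacities, including one-to-one markets. When a student's utility hinges on one person, as it does for a couple, Theorem \ref{thm:main} applies but her forecast may be wrong about that person; Example \ref{ex:pursuit} shows that this cannot be avoided in general. Stability is pairwise, so large coalitions may still gain by coordinating. Finally, the proof uses Brouwer's theorem and gives no efficient algorithm. The corresponding problem for Lipschitz games is PPAD-complete (Goldberg and Katzman, 2022).

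One question left open is whether $\log n$ can be replaced by a local quantity when each college has few applicants and each student cares only about the colleges on her own list.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Abdulkadiro\u{g}lu, A., P. Pathak, J. Schellenberg and C. Walters (2020). Do parents value school effectiveness? \emph{American Economic Review} 110, 1502--1539.
\item Akbarpour, M. and A. Nikzad (2020). Approximate random allocation mechanisms. \emph{Review of Economic Studies} 87, 2473--2510.
\item Allende, C. (2021). Competition under social interactions and the design of education policies. Working paper.
\item Asadpour, A. and A. Saberi (2010). An approximation algorithm for max-min fair allocation of indivisible goods. \emph{SIAM Journal on Computing} 39, 2970--2989.
\item Azevedo, E. and J. Leshno (2016). A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy} 124, 1235--1268.
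\item Azrieli, Y. and E. Shmaya (2013). Lipschitz games. \emph{Mathematics of Operations Research} 38, 350--357.
\item Bodine-Baron, E., C. Lee, A. Chong, B. Hassibi and A. Wierman (2011). Peer effects and stability in matching markets. arXiv:1104.0052.
\item Borcea, J., P. Br\"and\'en and T. Liggett (2009). Negative dependence and the geometry of polynomials. \emph{Journal of the American Mathematical Society} 22, 521--567.
\item Bramoull\'e, Y., H. Djebbari and B. Fortin (2009). Identification of peer effects through social networks. \emph{Journal of Econometrics} 150, 41--55.
\item Carmona, G. and K. Laohakunakorn (2023). Existence of stable matchings in large economies with externalities. Working paper, University of Surrey.
\item Carmona, G. and K. Laohakunakorn (2024). Stable matching in large markets with occupational choice. \emph{Theoretical Economics} 19, 1261--1304.
\item Che, Y.-K., J. Kim and F. Kojima (2019). Stable matching in large economies. \emph{Econometrica} 87, 65--110.
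\item Dutta, B. and J. Mass\'o (1997). Stability of matchings when individuals have preferences over colleagues. \emph{Journal of Economic Theory} 75, 464--475.
\item Echenique, F. and M. B. Yenmez (2007). A solution to matching with preferences over colleagues. \emph{Games and Economic Behavior} 59, 46--71.
\item Fisher, J. and I. Hafalir (2016). Matching with aggregate externalities. \emph{Mathematical Social Sciences} 81, 1--7.
\item Gandhi, R., S. Khuller, S. Parthasarathy and A. Srinivasan (2006). Dependent rounding and its applications to approximation algorithms. \emph{Journal of the ACM} 53, 324--360.
\item Goldberg, P. and M. Katzman (2022). PPAD-complete pure approximate Nash equilibria in Lipschitz games. arXiv:2207.09962.
\item Greinecker, M. and C. Kah (2021). Pairwise stable matching in large economies. \emph{Econometrica} 89, 2929--2974.
\item Hafalir, I. (2008). Stability of marriage with externalities. \emph{International Journal of Game Theory} 37, 353--369.
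\item Hoffman, A. (1952). On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards} 49, 263--265.
\item Kalai, E. (2004). Large robust games. \emph{Econometrica} 72, 1631--1665.
\item Leshno, J. (2026). Stable matching with peer-dependent preferences: Existence and cutoff characterization. arXiv preprint, August 2026.
\item Nguyen, T. and R. Vohra (2018). Near-feasible stable matchings with couples. \emph{American Economic Review} 108, 3154--3169.
\item Nicol\`o, A., P. Salmaso and R. Saulle (2026). Rationalizable behavior in matching with externalities. arXiv:2606.28028.
\item Pemantle, R. and Y. Peres (2014). Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combinatorics, Probability and Computing} 23, 140--160.
\item Pycia, M. (2012). Stability and preference alignment in matching and coalition formation. \emph{Econometrica} 80, 323--362.
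\item Pycia, M. and M. B. Yenmez (2023). Matching with externalities. \emph{Review of Economic Studies} 90, 948--974.
\item Sasaki, H. and M. Toda (1996). Two-sided matching problems with externalities. \emph{Journal of Economic Theory} 70, 93--108.
\item Wagner, D. (2011). Multivariate stable polynomials: Theory and applications. \emph{Bulletin of the American Mathematical Society} 48, 53--84.
\end{list}}

\appendix

\section{An Additional Example}\label{app:example}

\paragraph{Why errors are counted college by college.}
In a game with two actions per player and influence $O(1/n)$, there is a pure $o(1)$-equilibrium (Azrieli and Shmaya, 2013). Rejection chains make the analogous statement false for matching.

\begin{example}
There are colleges $c_1,\dots,c_J$ of capacity 1 and students $0,1,\dots,J$. College $c_i$ ranks student $i-1$ first and student $i$ second. Student $i\ge1$ has fixed utilities: $2$ at $c_i$, $1$ at $c_{i+1}$ if $i<J$, and $0$ if unmatched. Student 0 receives $0$ if unmatched and $2y-1$ at $c_1$, where $y$ is the fraction of the students $i\ge1$ who are assigned to $c_i$. All other assignments give $-2$.
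\end{example}

Suppose every student has a gain below 1, so that nobody holds an assignment worth $-2$. If student 0 is unmatched, then by induction each $i\ge1$ attends $c_i$. Then $y=1$, and student 0 gains 1 by enrolling. If student 0 attends $c_1$, then by induction each $i\ge1$ is displaced from $c_i$. Then $y=0$, and student 0 gains 1 by leaving. So no matching is $\varepsilon$-stable for $\varepsilon<1$, although one student changes another's utility by at most $2/J$.

A forecast that justifies the choice of student 0 must misplace at least $J/2$ students in total, but it need misplace at most two at any one college.

\section{Omitted Proofs}\label{app:proofs}

\subsubsection*{Concentration}

\begin{proof}[Proof of Proposition \ref{prop:lottery}]
We first make all enrollments constant. Add $q_c$ placeholder students for each college $c$, and let $V$ be the set of real and placeholder students. Put $q_\phi=n$, so that $|V|=\sum_{c\in\C^+}q_c$. Let $\Omega$ be the set of maps $\omega:V\to\C^+$ with $|\omega(c)|=q_c$ for every $c\in\C^+$. The restriction of $\omega\in\Omega$ to $I$ is a matching.

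Extend $x\in X$ to $\hat x$ by giving each placeholder of $c$ the share $1-\sum_{i\in I}x_{ic}/q_c$ of $c$, with the remainder on $\phi$. Then $\hat x$ depends continuously on $x$. It belongs to the transportation polytope $Q$ of nonnegative $V\times\C^+$ matrices with row sums $1$ and column sums $q_c$. The vertices of $Q$ are the elements of $\Omega$.

Say that a lottery on $\Omega$ has \emph{product form} if the probability of $\omega$ is proportional to $\prod_{i\in V}\lambda_{i\,\omega(i)}$ for some weights $\lambda_{ic}\ge0$.

\paragraph{Claim 1.} \emph{Among the lotteries on $\Omega$ with marginals $\hat x$, a unique one, $\hat\pi_x$, maximizes entropy. It is continuous in $x$ and has product form.}

\medskip
The lotteries with marginals $\hat x$ form a nonempty polytope, defined by a fixed linear system whose right-hand side varies with $\hat x$. By Hoffman (1952), such a polytope is Lipschitz in the right-hand side, in the Hausdorff metric, wherever it is nonempty. Entropy is continuous and strictly concave, so the maximum theorem gives uniqueness and continuity.

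Every lottery with marginals $\hat x$ is supported on $\Omega_x=\{\omega\in\Omega:\hat x_{i\,\omega(i)}>0\text{ for all }i\}$. Each $\omega\in\Omega_x$ has positive probability under one of them, because $(\hat x-t\omega)/(1-t)\in Q$ for small $t>0$. Since $-z\ln z$ has infinite slope at $0$, the maximizer has support exactly $\Omega_x$. The Lagrange conditions then give $\ln\hat\pi_x(\omega)=\text{const}+\sum_i\gamma_{i\,\omega(i)}$ on $\Omega_x$ for some multipliers $\gamma$. Take $\lambda_{ic}=e^{\gamma_{ic}}$ where $\hat x_{ic}>0$, and $\lambda_{ic}=0$ elsewhere. This proves the claim.

\medskip
Let $\pi_x$ be the law of the restriction to $I$ of a draw from $\hat\pi_x$. Continuity and (i) follow from Claim 1. For (ii), identify $A$ and $A'$ with their preimages in $\Omega$. The distances $d_\tau$ involve only real students, so the hypothesis is unchanged. Pairs $\tau$ with $k_\tau\ge b_\tau$ never satisfy $d_\tau>k_\tau$, and we discard them. If none remain, then $A$ or $A'$ is empty and there is nothing to prove.

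\paragraph{Claim 2.} \emph{Let $\omega$ be drawn from a product-form lottery, and let $T\subset V$ and $c\in\C$. Then $|T\cap\omega(c)|$ is distributed as a sum of $|T|$ independent Bernoulli variables.}

\medskip
This is a standard consequence of the following fact (Wagner, 2011, Lemma 2.4). Consider the polynomials that either vanish identically or are nonzero whenever all variables lie in the open upper half-plane. This class is closed under differentiation and under setting a variable equal to a real number.

The polynomial
\[
\prod_{i\in T}\Bigl(\lambda_{ic}z+\sum_{e\in\C^+\setminus\{c\}}\lambda_{ie}y_e\Bigr)\prod_{i\in V\setminus T}\Bigl(\lambda_{ic}z'+\sum_{e\in\C^+\setminus\{c\}}\lambda_{ie}y_e\Bigr)
\]
belongs to the class, because each factor is a linear form with nonnegative coefficients. For each $e\ne c$, differentiate $q_e$ times in $y_e$ and set $y_e=0$. Then set $z'=1$. The result is a positive multiple of $\E z^{|T\cap\omega(c)|}$. This polynomial has nonnegative coefficients, degree at most $|T|$, and no roots in the upper half-plane. Its roots are therefore real and nonpositive, so it is a product of $|T|$ Bernoulli generating functions, some possibly constant. This proves the claim.

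\medskip
The \emph{overlay} of $\omega,\omega'\in\Omega$ is the map $H$ given by $H(i)=\{\omega(i),\omega'(i)\}$. Let $\Omega_H$ be the set of $\omega''\in\Omega$ with $\omega''(i)\in H(i)$ for all $i$. The uniform lottery on $\Omega_H$ has product form, with weights $0$ and $1$.

\paragraph{Claim 3.} \emph{Let $H$ be the overlay of two independent draws from a product-form lottery. Given $H$, each draw is uniform on $\Omega_H$. Under the uniform lottery on $\Omega_H$, a student with $|H(i)|=2$ receives each element of $H(i)$ with probability $1/2$.}

\medskip
For $\omega\in\Omega_H$, let $\bar\omega$ give each student the other element of $H(i)$, or the same element if $H(i)$ is a singleton. The total $|\omega(c)|+|\bar\omega(c)|$ depends only on $H$, so it equals $2q_c$. Hence $\bar\omega\in\Omega_H$. The ordered pairs with overlay $H$ are exactly the pairs $(\omega,\bar\omega)$ with $\omega\in\Omega_H$. They are equally likely, since $\prod_i\lambda_{i\,\omega(i)}\lambda_{i\,\bar\omega(i)}$ depends only on $H$. Both statements follow because $\omega\mapsto\bar\omega$ is a bijection of $\Omega_H$.

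\medskip
We now iterate. Put $\pi^0=\hat\pi_x$. Given $\pi^m$, let $H_{m+1}$ be the overlay of two independent draws from $\pi^m$, and let $\pi^{m+1}$ be uniform on $\Omega_{H_{m+1}}$. Let $\F_m$ be the $\sigma$-field generated by $H_1,\dots,H_m$. For $\tau=(G,c)$ and $m\ge1$, let
\[
T_{\tau,m}=\{i\in G: |H_m(i)|=2,\ c\in H_m(i)\},\qquad D_{\tau,m}=|T_{\tau,m}|.
\]
Then $D_{\tau,m}$ is the distance $d_\tau$ between the two draws that define $H_m$, and any two elements of $\Omega_{H_m}$ are at distance at most $D_{\tau,m}$. In particular,
\begin{equation}\label{eq:monotone}
b_\tau\ge D_{\tau,1}\ge D_{\tau,2}\ge\cdots.
\end{equation}

\paragraph{Claim 4.} \emph{For each $\tau$ there is an integer $m_\tau\ge1$ such that the event $E_\tau=\{D_{\tau,m_\tau}>k_\tau\}$ satisfies}
\[
\Pr(E_\tau)^{2^{1-m_\tau}}\le\exp\Bigl(-\frac{k_\tau^2}{16\,b_\tau}\Bigr).
\]

Drop the subscript $\tau$, and fix $m\ge1$ and $t\ge0$. Condition on $\F_m$ and on the second draw $\omega'$ from $\pi^m$. Split $T_m$ into $U=T_m\setminus\omega'(c)$ and $U'=T_m\cap\omega'(c)$. If $\omega$ is the first draw, then
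\[
D_{m+1}=Y+Y',\qquad Y=|U\cap\omega(c)|,\qquad Y'=|U'\setminus\omega(c)|.
\]
By Claims 2 and 3, $Y$ is distributed as a sum of $|U|$ independent Bernoulli variables and has mean $|U|/2$. The arithmetic--geometric mean inequality gives $\E(1+t)^Y\le(1+t/2)^{|U|}$. The same holds for $Y'$ and $U'$. By Cauchy--Schwarz,
\[
\E\bigl[(1+t)^{D_{m+1}/2}\,\big|\,\F_m\bigr]\le(1+t/2)^{D_m/2}.
\]
Write $N=2^{m-1}$. Iterating and using \eqref{eq:monotone} gives $\E(1+t)^{D_m/2}\le(1+t/N)^{b/2}$. With $t=3$ we obtain $\E\,2^{D_m}\le\exp(3b/(2N))$. By Markov's inequality,
\[
\Pr(D_m>k)^{1/N}\le\exp\Bigl(-\frac{k\ln2}{N}+\frac{3b}{2N^2}\Bigr)=\exp\Bigl(-\frac{k^2}{b}\bigl(s\ln2-\tfrac32s^2\bigr)\Bigr),\qquad s=\frac{b}{Nk}.
\]
Since $k<b$, we can choose $m\ge1$ so that $s\in(1/8,1/4]$. The concave function $s\ln2-\frac32s^2$ exceeds $0.063$ at $s=1/8$ and $0.079$ at $s=1/4$. It therefore exceeds $1/16$ on this interval, which proves the claim.

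\paragraph{Claim 5.} $\displaystyle\pi^0(A)\,\pi^0(A')\le\sum_\tau\Pr(E_\tau)^{2^{1-m_\tau}}$.

\medskip
Let $Z_m=\pi^m(A)\,\pi^m(A')$. Given $\F_m$, this is the probability that the first draw from $\pi^m$ lies in $A$ and the second lies in $A'$. Conditioning further on their overlay and using Claim 3,
\begin{equation}\label{eq:root}
Z_m\le\E\bigl[\min\{\pi^{m+1}(A),\pi^{m+1}(A')\}\,\big|\,\F_m\bigr]\le\E\bigl[Z_{m+1}^{1/2}\,\big|\,\F_m\bigr].
\end{equation}
Let $m^*=\max_\tau m_\tau$ and $\theta_\tau(m)=\min\{1,2^{m+1-m_\tau}\}$. We show by backward induction that
\begin{equation}\label{eq:induction}
Z_m\le\sum_\tau\Pr(E_\tau\mid\F_m)^{\theta_\tau(m)}\qquad\text{for }0\le m\le m^*.
\end{equation}

If $Z_{m^*}>0$, then $\Omega_{H_{m^*}}$ meets both $A$ and $A'$, so $D_{\tau,m^*}>k_\tau$ for some $\tau$. By \eqref{eq:monotone}, the event $E_\tau$ occurs. As $Z_{m^*}\le1$ and $E_\tau\in\F_{m^*}$, this gives \eqref{eq:induction} for $m=m^*$.

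Suppose \eqref{eq:induction} holds for $m+1$. By \eqref{eq:root} and subadditivity of the square root,
\[
Z_m\le\sum_\tau\E\Bigl[\Pr(E_\tau\mid\F_{m+1})^{\theta_\tau(m+1)/2}\,\Big|\,\F_m\Bigr].
\]
If $m+1\ge m_\tau$, the inner probability is an indicator, so the term equals $\Pr(E_\tau\mid\F_m)$; also $\theta_\tau(m)=1$. If $m+1<m_\tau$, then $\theta_\tau(m+1)/2=\theta_\tau(m)\le1$, and Jensen's inequality bounds the term by $\Pr(E_\tau\mid\F_m)^{\theta_\tau(m)}$. This completes the induction, and the case $m=0$ is the claim.

\medskip
Claims 4 and 5 together give (ii).
\end{proof}

\subsubsection*{Existence}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
Let $y$ range over the product of the students' probability simplices on $\C^+$, and let $x(y)$ be the nearest point of $X$ to $y$. The map $y\mapsto x(y)$ is continuous and is the identity on $X$. For $P\in[0,2n]^\C$, put
\[
a_{ic}=\min\bigl\{1,\max\{0,\,R^i_c(x(y))-P_c\}\bigr\}.
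\]
Give student $i$ a random budget set that contains $\phi$ and contains each college $c$ independently with probability $a_{ic}$. Independently, draw a forecast $\nu$ from $\pi_{x(y)}$. Let $\Delta_{ic}(y,P)$ be the probability that $c\in\C^+$ is the $\succ^{i|\nu}$-best element of her budget set. This is polynomial in $a$ and linear in $\pi_{x(y)}$, so it is continuous in $(y,P)$.

Map $(y,P)$ to $(\Delta(y,P),P')$, where $P'_c$ is the point of $[0,2n]$ nearest to
\[
P_c+\sum_i\Delta_{ic}(y,P)-q_c.
\]
By Brouwer's theorem there is a fixed point $(y,P)$.

If $P_c=2n$, then nobody demands $c$ and $P'_c<P_c$, a contradiction. So $P_c<2n$, and excess demand would give $P'_c>P_c$. Hence $\sum_iy_{ic}\le q_c$. Likewise, equality holds if $P_c>0$. Thus $y\in X$, and we take $x=y=x(y)$. If $x_{ic}>0$ for a college $c$, then $a_{ic}>0$, so $R^i_c(x)>P_c$. This proves (i).

The random budget set of student $i$ contains $S^i$ with probability one. She therefore demands $c$ only when $\nu\in A^i_c$, which proves (ii).
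\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
As noted in the text, it suffices to prove Theorem \ref{thm:general}. Apply Lemma \ref{lem:fixed} with
\[
R^i_c(x)=2\,\E_{\nu\sim\pi_x}\,r^i_c(\nu)\in[2,2n],
\]
and write $\pi=\pi_x$ for the resulting lottery.

For $A\subset\M$, let $A^{\mathrm{far}}$ be the set of matchings that are not $\G$-close to any element of $A$. Proposition \ref{prop:lottery}, with $\mathcal{T}=\G\times\C$ and $k_\tau=8\sqrt{b_\tau\Lambda}$, gives
\[
\pi(A)\,\pi(A^{\mathrm{far}})\le J|\G|e^{-4\Lambda}\le\eta,\qquad\text{where }\eta=\frac{J}{n^4(J+1)^4}.
\]
Draw $\mu$ from $\pi$, and consider two kinds of bad events.

The first, for $i\in I$ and $c\in\C^+$, is that $\mu(i)=c$ and $\mu\in(A^i_c)^{\mathrm{far}}$. By Lemma \ref{lem:fixed}(ii), its probability is at most
\[
\min\bigl\{\pi(A^i_c),\,\pi((A^i_c)^{\mathrm{far}})\bigr\}\le\sqrt\eta.
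\]
For the second, let $W^{ji}_c=\{\nu:r^j_c(\nu)>r^i_c(\nu)\}$. For each triple $(c,j,i)$ with $\pi(W^{ji}_c)>1/(2n)$, the bad event is $\mu\in(W^{ji}_c)^{\mathrm{far}}$. Its probability is at most $2n\eta$.

The total probability of the bad events is at most
\[
n(J+1)\sqrt\eta+2n^3J\eta=\frac{\sqrt J}{n(J+1)}+\frac{2J^2}{n(J+1)^4}\le\frac12+\frac18.
\]
Fix a matching $\mu$ in the support of $\pi$ for which none of them occurs. For each student $i$, choose $\nu^i\in A^i_{\mu(i)}$ that is $\G$-close to $\mu$. Since $\phi\in S^i$, property (i) holds.

Suppose that $i$ ranks college $c$ above $\mu(i)$ at $\nu^i$. Then $c\notin S^i$, so $P_c>R^i_c(x)-1>0$. By Lemma \ref{lem:fixed}(i), the expected enrollment of $c$ under $\pi$ is $q_c$. No matching exceeds capacity, so $c$ is full in every matching in the support of $\pi$, including $\mu$.

Let $j\in\mu(c)$, and note that $j\ne i$. Then $x_{jc}>0$, so $R^j_c(x)>P_c>R^i_c(x)-1$. Writing $z=\pi(W^{ji}_c)$,
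\[
1>R^i_c(x)-R^j_c(x)\ge2\bigl((1-z)-z(n-1)\bigr)=2(1-nz).
\]
Hence $z>1/(2n)$, and so some element of $W^{ji}_c$ is $\G$-close to $\mu$. This is property (ii).
\end{proof}

\subsubsection*{The Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Set
\[
h=\lfloor q/2\rfloor,\qquad m=\min\bigl\{h,\lfloor\log_{11}(n/(5q))\rfloor\bigr\}\ge1,\qquad K=\sqrt{hm/8}.
\]
We have $h\ge q/3$. If $m<h$, then $n/q<55\cdot11^m\le605^m<e^{7m}$. In either case $m\ge\frac17\min\{q,\ln(n/q)\}$, and so $K\ge\kappa/\sqrt{168}>\kappa/13$.

\paragraph{Claim 6.} \emph{There are vectors $a_1,\dots,a_{n-h}\in\{\pm1\}^h$ such that, for every $z\in\{\pm1\}^h$, at least $q$ indices $j$ satisfy $a_j\cdot z\ge K$.}

\medskip
Choose the vectors independently and uniformly, and fix $z$. Split the coordinates into $m$ blocks, each of size at least $h/(2m)$. The contribution $Y$ of a block of size $s$ to $a_j\cdot z$ is symmetric, with $\E Y^2=s$ and $\E Y^4\le3s^2$. The Paley--Zygmund inequality gives $\Pr(Y^2\ge s/4)\ge3/16$, so $\Pr(Y\ge\sqrt s/2)\ge3/32>1/11$. The blocks are independent, and therefore $\Pr(a_j\cdot z\ge K)\ge11^{-m}$.

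Since $n-h\ge4q\cdot11^m$, the number of such $j$ is binomial with mean at least $4q$. By the Chernoff bound, it is below $q$ with probability at most $e^{-9q/8}<2^{-h}$. A union bound over $z$ proves the claim.

\medskip
The economy has $h$ \emph{regulars}, who hold the highest priorities, and $n-h$ \emph{applicants}. Applicant $j$ is associated with $a_j$. For a matching $\nu$, let $z_l(\nu)$ be $1$ if regular $l$ is enrolled and $-1$ otherwise. Let $v(\nu)$ be the sum of the vectors $a_j$ of the enrolled applicants. The utilities of attending the college are
\[
u^j(c;\nu)=\frac{a_j\cdot z(\nu)-3K/5}{q}\quad\text{for applicant }j,\qquad u^l(c;\nu)=-\frac{v_l(\nu)}{q}\quad\text{for regular }l.
\]
These have the required form, with $w_{jl}=2a_{jl}$, $w_{lj}=-a_{jl}$, and all other weights zero.

Suppose that no student's gain at $\mu$ exceeds $\varepsilon=\kappa/(50q)$. Note that $\varepsilon q<3K/10$. Write $z=z(\mu)$ and $v=v(\mu)$.

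By Claim 6, at least $q$ applicants value the college at $2K/(5q)>\varepsilon$ or more. If the college had a vacancy, it would be in every budget set, and all these applicants would have to be enrolled. So the college is full, and it enrolls at least $q-h\ge h$ applicants. Each of them has utility at least $-\varepsilon$, and so has $a_j\cdot z\ge3K/5-\varepsilon q>3K/10$. Summing over the enrolled applicants,
\[
v\cdot z>3hK/10.
\]
Since an applicant is enrolled, the college is in the budget set of every regular. An enrolled regular therefore has $v_l\le\varepsilon q$, and an absent one has $-v_l\le\varepsilon q$. Summing over the regulars,
\[
v\cdot z\le h\varepsilon q<3hK/10,
\]
a contradiction.

Finally, a forecast that misplaces at most $k$ students changes the utility of the college by at most $2k/q$ and leaves the utility of $\phi$ unchanged. In a matching that is stable up to $\kappa/100$, every gain would thus be at most $\kappa/(50q)$. So there is no such matching.
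\end{proof}

\subsubsection*{Empirical Specifications}

\begin{proof}[Proof of Theorem \ref{thm:empirical}]
Let $\G$ consist of $I$ and the sets $F^i$. Then $|\G|\le n+1$ and $\underline b\ge\min\{f,2q\}$. Between two matchings, the term with the weights $w^c_{ij}$ changes by at most $\beta d_{(I,c)}/q_c\le2\beta d_{(I,c)}/b_{(I,c)}$. The friendship term changes by at most $\beta d_{(F^i,c)}/b_{(F^i,c)}$. Utilities are therefore $3\beta$-smooth relative to $\G$, and Theorem \ref{thm:cardinal} gives an $\varepsilon$-stable matching. By Theorem \ref{thm:general}(i), this matching assigns nobody to an unlisted college.

At most $(\ell+1)^n$ matchings assign nobody to an unlisted college. Fix one of them, $\mu$. Call a student \emph{nearly indifferent} at $\mu$ if two of her options, among $\phi$ and her listed colleges, have utilities within $\varepsilon$ of each other at $\mu$. For a given pair of options this has probability at most $2\rho\varepsilon$. Each student is thus nearly indifferent with probability at most $p$, independently of the others.

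Let $\zeta=\ln(4(\ell+1))/\ln(1/p)$. The probability that one of these matchings has at least $\zeta n$ nearly indifferent students is at most
\[
(\ell+1)^n\,2^n\,p^{\zeta n}=2^{-n}.
\]
In the $\varepsilon$-stable matching found above, a student's best option in her budget set is either $\phi$ or a listed college. Every student with a positive gain is therefore nearly indifferent, which completes the proof.
\end{proof}

\end{document}
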